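\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Nb}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmin}{r_{\min}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[The whole spectrum of overlapping self-similar measures]
{The whole multifractal spectrum of overlapping self-similar measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-similar measures on $\R$ generated by orientation preserving
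systems of similarity dimension less than one, with overlaps allowed. If the
contraction ratios satisfy a Diophantine condition, we prove that exponential
separation implies the multifractal formalism at every exponent, including
the decreasing part of the spectrum. The condition holds for almost all
ratios, and for all multiplicatively independent algebraic ones. For arbitrary
ratios and $m\ge3$ maps, we show that the set of translation vectors for
which the classical formula fails has Hausdorff and packing dimension exactly
$m-1$. In both situations we also obtain the $L^q$-spectrum for every real
$q$, and the dimension of the set of points $x$ where the local dimension
equals $\xi(x)$, for a continuous function $\xi$.
\end{abstract}
\maketitle

\section{Introduction}

An {\it iterated function system} (IFS) will mean a family of maps
$$
f_i(x)=r_ix+(1-r_i)b_i\qquad(1\le i\le m),
$$
where $0<r_i<1$ and the fixed points $b_i\in\R$ are not all equal. Let $K$ be
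its attractor. A positive probability vector $p$ determines the
{\it self-similar measure} $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$. Given a
continuous function $\xi:K\to\R$, what is the dimension of
$$
E_\mu(\xi):=\Big\{x\in K:\ \lim_{h\to0}\frac{\log\mu(B(x,h))}{\log h}=\xi(x)\Big\}\ ?
$$
Under the open set condition, the answer for constant $\xi\equiv\alpha$ is
classical \cite{CM,AP}. Define $T(q)$ by $\sum_ip_i^qr_i^{-T(q)}=1$. Then
$E_\mu(\alpha)$ is nonempty exactly when $\alpha$ belongs to the convex hull
$I$ of the numbers $\log p_i/\log r_i$, and
\begin{equation}\label{formalism}
\dim_HE_\mu(\alpha)=T^*(\alpha):=\inf_{q\in\R}\,(q\alpha-T(q))\qquad(\alpha\in I).
\end{equation}
The problem for nonconstant $\xi$ was introduced by Barral and Qu \cite{BQ},
in the setting of almost additive potentials. They work on the symbolic space
and use separation of the pieces $f_i(K)$ to transfer their results to $K$.

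When the pieces overlap, the two halves of the spectrum behave differently.
On the increasing half, which corresponds to $q>0$, one looks for points of
large mass, and overlaps can only add mass. Using Shmerkin's theorem
\cite{Sh} and a result of Feng \cite{Fe}, Barral and Feng \cite{BF} proved
\eqref{formalism} on this half when $\sum_ir_i<1$ and Hochman's exponential
separation condition holds.

On the decreasing half one needs many points that {\it no} heavy cylinder
approaches, at any scale. Here the multifractal formalism can fail in the
presence of exact overlaps \cite{HL,Te}, although under the weak separation
condition it is restored on a suitable ball \cite{FL}. B\'ar\'any, Simon and
\'Spiewak \cite{BSS} proved \eqref{formalism} on all of $I$ for Lebesgue
almost every translation vector, when $\sum_ir_i<1$. Their proof uses
transversality, so it does not apply to any specified system. They point out
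that the methods of Hochman and Shmerkin had not reached this half of the
spectrum. The recent solution of the exact overlaps conjecture \cite{OA,KK}
gives the dimension of self-similar measures, and does not address this
question either.

We prove \eqref{formalism} on all of $I$ under explicit Diophantine
conditions, together with the localized formula
$$
\dim_HE_\mu(\xi)=\max\{T^*(\alpha):\alpha\in\xi(K)\}\qquad(\xi(K)\subset I).
$$
For almost every vector of ratios with $\sum_ir_i<1$, exponential separation
is all that is needed. For every such vector, the exceptional translations
form a set of codimension one, which is optimal. As a concrete example, the
formulas hold for
$$
\Big\{\frac x3,\ \frac{x+3\theta}4,\ \frac{x+4}5\Big\}
$$
with {\it every} irrational $\theta$ and every choice of weights.

The idea is to insert, at random places in a word of the desired type, a small
proportion of blocks typical for the measure of maximal dimension. Hochman's
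inverse theorem then shows that very few affine copies of $K$ can follow such
words with a significant probability. A cylinder following the word with
different letter frequencies would produce too many of these copies.

Section~\ref{statements} contains the definitions and the main theorems, and
Section~\ref{appli} their applications. The proofs occupy the remaining
sections.

\section{Definitions and main results}\label{statements}

\subsection{Definitions}

Throughout the paper we assume $\sum_ir_i<1$. Equivalently, the number $s$
defined by $\sum_ir_i^s=1$ is less than $1$. Logarithms are in base $2$.

\subsubsection{Words}
For a finite word $w$ on $\{1,\dots,m\}$, we use the usual notation $f_w$,
$r_w$, $p_w$ for compositions and products. The vector $\nn(w)\in\Z^m$ counts
the occurrences of each letter in $w$, and $\Z^m$ carries the $\ell^1$ norm.
Let $\pi:\{1,\dots,m\}^{\mathbb N}\to K$ be the coding map, and let
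$\rmin=\min_ir_i$. For $h>0$, denote by $\Lambda(h)$ the set of words $w$
such that $r_w\le h$ and no proper prefix of $w$ has this property.

For a probability vector $\rho$ put
$$
\alpha(\rho)=\frac{\sum_i\rho_i\log p_i}{\sum_i\rho_i\log r_i},\qquad
d(\rho)=\frac{\sum_i\rho_i\log\rho_i}{\sum_i\rho_i\log r_i}.
$$
It is classical that $T^*$ is continuous on $I$, that its maximum is $s$, and
that
\begin{equation}\label{var}
T^*(\alpha)=\max\{d(\rho):\alpha(\rho)=\alpha\}\qquad(\alpha\in I).
\end{equation}

\subsubsection{Three Diophantine conditions}
The first is {\it exponential separation}, and the second concerns only the
ratios.

\smallskip\noindent{\bf (ES)} There is $c>0$ such that, for infinitely many
$n$, all distinct words $u,v$ of length $n$ satisfy
$|\log(r_u/r_v)|+|f_u(0)-f_v(0)|\ge c^n$.

\smallskip\noindent{\bf (DR)} There is $a\ge1$ such that, for infinitely many
integers $D$, we have $|\sum_ik_i\log r_i|\ge D^{-a}$ for all $k\in\Z^m$ with
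$0<|k|\le D$.

\smallskip
The third concerns the vector $b=(b_i)$ of fixed points. Let
$\Delta\subset\R^m$ be the simplex whose vertices are the basis vectors
$e_i$. Put $F_i(y)=r_iy+(1-r_i)e_i$, so that
$\langle F_w(y),b\rangle=f_w(\langle y,b\rangle)$. The sets
$F_i(\Delta)=\{y\in\Delta:y_i\ge1-r_i\}$ are pairwise disjoint, because
$r_i+r_j<1$ for $i\neq j$. Let $V_n$ be the set of differences of two points
of the form $F_w(e_i)$ with $|w|\le n$. For a quadratic form $\Phi$ let
$\|\Phi\|=\max_{|y|=1}|\Phi(y)|$.

\smallskip\noindent{\bf (DF)} We have $m\ge3$, and there is $c\in(0,1)$ such
that, for infinitely many $n$, every form
$$
\Phi(y)=\langle A,y\rangle\langle B',y\rangle-\langle A',y\rangle\langle B,y\rangle
\qquad(A,A',B,B'\in V_n)
$$
satisfies $|\Phi(b)|\ge c^n\|\Phi\|$.

\smallskip
Taking $B'=A$ and $A'=0$ gives
\begin{equation}\label{linear}
|\langle A,b\rangle|\ge c^{n/2}|A|\qquad(A\in V_n).
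\end{equation}
For distinct words $u,v$ of length $n$, the distance $|F_u(e_1)-F_v(e_1)|$ is
at least a constant times $\rmin^n$. Hence (DF) implies (ES).

We call the IFS {\it Diophantine} if it satisfies either (ES) and (DR), or
(DF). These conditions are unaffected by an affine change of coordinate.
Except in Sections~\ref{appli} and~\ref{proofappli}, we therefore assume that
the convex hull of $K$ is $[0,1]$ and that $b_1=0$.

\subsubsection{Neighbors}
Let $U=[-1,2]$, so that $f_i(U)\subset U$. For an affine map $g$ with slope
$0<g'<1/\rmin$, define
$$
\Nb(g)=\{z\in\Lambda(g'):\ f_z([0,1])\cap g(U)\ne\emptyset\}.
$$
Let $\G$ be the set of affine maps such that $1\le g'<1/\rmin$ and
$g(U)\cap[0,1]\neq\emptyset$. We regard it as a bounded subset of the plane,
with coordinates $(g',g(0))$. If $z\in\Nb(g)$ then $f_z^{-1}g\in\G$.
Moreover, for every word $u$,
\begin{equation}\label{chain}
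\Nb(gf_u)\subset\{zz':\ z\in\Nb(g),\ z'\in\Nb(f_z^{-1}gf_u)\}.
\end{equation}
Thus, if $g\in\G$ and $u=u_1\cdots u_S$, each $z\in\Nb(gf_u)$ splits as
$z_1\cdots z_S$, where
\begin{equation}\label{states}
g_0=g,\qquad z_i\in\Nb(g_{i-1}f_{u_i}),\qquad g_i=f_{z_i}^{-1}g_{i-1}f_{u_i}\in\G.
\end{equation}
We call the maps $g_i$ the {\it states} of $z$.

\subsubsection{Two known results}
Assume (ES). Then distinct words define distinct maps. By
\cite[Theorem 1.2]{BF}, which rests on \cite[Theorem 6.6]{Sh}, the number of
$z\in\Lambda(h)$ such that $f_z(K)$ meets a given ball of radius $h$ is at
most $h^{-o(1)}$, uniformly in the ball. We call this the {\it multiplicity
bound}. In particular
\begin{equation}\label{mult}
M(n):=\sup\{\#\Nb(g):\ 2^{-n}\le g'<1/\rmin\}=2^{o(n)}.
\end{equation}

Let $\eta=(r_i^s)_i$ and let $\bar\eta$ be the corresponding self-similar
measure. It has dimension $s<1$. Denote by $\D_n$ the partition of $\R$ into
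dyadic intervals of length $2^{-n}$, and by $H$ the Shannon entropy. We use
Hochman's entropy increase theorem in the following form
\cite[Theorems 2.7, 2.8 and Proposition 5.2]{Ho}. For every $\delta>0$ there
is $\delta'>0$ such that, for all large $L$ and every probability measure
$\theta$ on an interval of length $2$,
\begin{equation}\label{hochman}
H(\theta,\D_L)\ge\delta L\quad\Longrightarrow\quad
H(\theta*\bar\eta,\D_L)\ge(s+\delta')L.
\end{equation}

\subsubsection{Random blocks}
Fix a positive probability vector $\rho$, a number $\eps\in(0,1)$ and an
integer $L\ge\log(1/\rmin)$. A {\it block} is a random word
$u\in\Lambda(2^{-L})$ with law
$$
\mathbf P(u)=(1-\eps)\rho_u+\eps\eta_u .
$$
Note that $2^{-2L}\le r_u\le2^{-L}$. Let $\omega$ be an infinite
concatenation of independent blocks, and let $\nu$ be the law of $\pi\omega$.
Given any initial segment of $\omega$, each letter comes next with
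probability at least
\begin{equation}\label{c0}
c_0=\min_i\min(\rho_i,\eta_i).
\end{equation}
This number does not depend on $L$ or $\eps$. Put $\gamma=L^{-3}$ and
\begin{align*}
X(\sigma,h)&=\big\{t\in\R:\ \nu\{x:\dist(\sigma x+t,K)\le h\}\ge h^\gamma\big\},\\
G(h,\beta)&=\big\{g\in\G:\ \nu\{x:\dist(g(x),K)\le h\}\ge h^\beta\big\}.
\end{align*}
Write $N_h(\cdot)$ for the least number of balls of radius $h$ needed to
cover a set. The next three propositions are proved in Section~\ref{proofs}.

\begin{prop}\label{few}
Assume {\rm(ES)}. Fix $\rho$, $\eps$ and $\delta\in(0,1/4)$. For every
sufficiently large $L$ there is $\beta>0$ such that, for all small $h$,
\begin{enumerate}
\item $N_h(X(\sigma,h))\le h^{-\delta}$ for every $\sigma\in[1,1/\rmin]$;
\item $N_h(G(h,\beta))\le h^{-11\delta}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{freq}
Assume that the IFS is Diophantine, and fix $\rho$ and $\eps$. There exist
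$L$, $c>0$ and arbitrarily large integers $J$ with the following property.
If $u$ is a concatenation of $J$ independent blocks, then for every $g\in\G$,
$$
\PP\big(\exists\, z\in\Nb(gf_u):\ |\nn(z)-\nn(u)|>\eps JL\big)\le2^{-cJ}.
$$
\end{prop}

\begin{prop}\label{good}
Assume that the IFS is Diophantine. For $\alpha\in I$ and $\eps>0$ there
exist $\kappa>0$ and a probability $\mathbf Q$ on a finite prefix-free set of
nonempty words such that
\begin{enumerate}
\item every word $u$ of this set satisfies
$r_u^{\alpha+\eps}\le p_u\le r_u^{\alpha-\eps}$ and
$\mathbf Q(u)\le r_u^{T^*(\alpha)-\eps}$;
\item for every $g\in\G$,
$\displaystyle\ \sum_u\mathbf Q(u)\sum_{z\in\Nb(gf_u)}(r_u^\eps\, p_z/p_u)^\kappa\le1$.
\end{enumerate}
\end{prop}

\subsection{Main results}
Let $\Theta(q,h)$ be the supremum of $\sum_i\mu(B_i)^q$ over all families of
disjoint closed balls $B_i$ of radius $h$ centered in $K$. We write $\dim_P$
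for packing dimension.

\begin{thm}[{\bf The whole spectrum}]\label{main}
Suppose that $\sum_ir_i<1$ and that the IFS is Diophantine. Let $p$ be any
positive probability vector.
\begin{enumerate}
\item $E_\mu(\alpha)\neq\emptyset$ if and only if $\alpha\in I$. For these
$\alpha$,
$$\dim_HE_\mu(\alpha)=\dim_PE_\mu(\alpha)=T^*(\alpha).$$
\item For every $q\in\R$, $\lim_{h\to0}\log\Theta(q,h)/\log h=T(q)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\bf Localized local dimensions}]\label{local}
Under the same assumptions, let $\xi:K\to I$ be continuous. Then $E_\mu(\xi)$
is dense in $K$, and
$$
\dim_HE_\mu(\xi)=\dim_PE_\mu(\xi)=\max\{T^*(\alpha):\alpha\in\xi(K)\}.
$$
\end{thm}

\begin{rem}
(1) Theorem~\ref{main} was known under (ES) for $\alpha\le T'(0)$ and
$q\ge0$ \cite{Sh,BF}. What is new is the range $\alpha>T'(0)$, $q<0$.

\noindent(2) The principle that a self-similar set of dimension less than one
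has few approximate affine symmetries is due to Hochman \cite{Ho,Ho2}, as is
the linearization used for Proposition~\ref{few}(2). Playing such a bound
against the orbit of the slope under renormalization is an idea from the study
of affine embeddings, see Feng and Xiong \cite{FX}, Algom \cite{Al}, and
Algom, Hochman and Wu \cite{AHW}. Here it has to be applied to measures of much
smaller dimension than $K$, and this is the purpose of the random blocks. The
adaptive concatenation in Section~\ref{proofthm} follows the scheme of
\cite{BQ}.

\noindent(3) We do not prove that (ES) alone suffices for all ratios.
Condition (DR) forces the ratios to be multiplicatively independent, and when
it fails we need the stronger separation (DF).
\end{rem}

\section{Exceptional parameters and explicit systems}\label{appli}

\subsection{The exceptional set}
The exceptional set in the next theorem was shown to be Lebesgue null in
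\cite[Theorem 1.1]{BSS}, as far as \eqref{formalism} is concerned.

\begin{thm}\label{exceptional}
Fix $m\ge3$ and any ratios with $\sum_ir_i<1$. The set of $b\in\R^m$ for
which some conclusion of Theorem~\ref{main} or Theorem~\ref{local} fails, for
some $p$, has Hausdorff and packing dimension $m-1$.
\end{thm}

\subsection{Explicit systems}
By the Borel--Cantelli lemma, (DR) holds for almost every vector of ratios.
It also holds for multiplicatively independent algebraic ratios. Indeed, for
these Baker's theorem \cite{BW} gives $C$ such that
$|\sum_ik_i\log r_i|\ge(1+|k|)^{-C}$ for all $k\in\Z^m\setminus\{0\}$.

\begin{thm}\label{algebraic}
Suppose that the $r_i$ and the $b_i$ are algebraic, that the $r_i$ are
multiplicatively independent, and that $\sum_ir_i<1$. Then the conclusions of
Theorems~\ref{main} and~\ref{local} hold if and only if distinct words define
distinct maps.
\end{thm}

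\begin{coro}\label{three}
Let $m=3$, $r_1+r_2+r_3<1$ and $b=(0,\theta,1)$. The conclusions of
Theorems~\ref{main} and~\ref{local} hold in each of the following cases.
\begin{enumerate}
\item The $r_i$ are rational and multiplicatively independent, and $\theta$
is irrational.
\item The $r_i$ are algebraic, and $\theta$ is algebraic of degree at least
$3$ over $\Q(r_1,r_2,r_3)$.
\end{enumerate}
\end{coro}

\section{Proofs of Propositions~\ref{few}, \ref{freq} and~\ref{good}}\label{proofs}

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on
the IFS and on $p$.

\subsection{Proof of Proposition~\ref{few}(1)}
In this proof $o(L)$ refers to $L\to\infty$ with $\rho,\eps,\delta$ fixed,
uniformly in all other data. Let $L$ be large and let $h=2^{-n}$, where $n$
is a real number with $n\ge4L^2$. Suppose that $X(\sigma,h)$ contains an
$h$-separated set of at least $2^{\delta n}$ points. Let $\theta$ be the
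uniform measure on this set.

We give each block a mark $\tau\in\{0,1\}$. With probability $\eps$ the mark
is $1$ and the block has law $(\eta_u)$; otherwise the mark is $0$ and the
block has law $(\rho_u)$. The marks are regarded as part of $\omega$.

We consider two laws for a pair $(t,\omega)$. Under $\PP_0$, the point $t$
has law $\theta$ and is independent of $\omega$. Under $\PP$, the point $t$
has law $\theta$, and given $t$ the sequence $\omega$ is conditioned on
$\dist(\sigma\pi\omega+t,K)\le h$. By the definition of $X(\sigma,h)$,
\begin{equation}\label{density}
d\PP/d\PP_0\le2^{\gamma n}.
\end{equation}
Entropies are computed under $\PP$ unless we say otherwise. Choose measurably
a sequence $\omega'$ with $|\sigma\pi\omega+t-\pi\omega'|\le h$.

Let $w_j$ consist of the first $j$ marked blocks, and put
$n_j=\lfloor\log(1/r_{w_j})\rfloor$. Then $L\le n_{j+1}-n_j\le L+C$. With
$J=\lfloor n/(L+C)\rfloor$ we have $JL\le n_J\le n$ and $n-JL=O(J)$. Define
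the following random variables.
\begin{itemize}
\item $P_j$ is the pair formed by $w_j$ and the interval $\D_{n_j}(t)$
containing $t$. Let $t_j$ be the left endpoint of this interval.
\item $Z_j$ is the prefix of $\omega'$ in $\Lambda(2^{-n_j})$.
\item $Y_j=\D_{n_j+L}\big(\sigma f_{w_{j+1}}(0)+t_{j+1}\big)$.
\end{itemize}
The interval $Y_j$ is a function of $P_{j+1}$. For $j<J$ it lies within
$O(2^{-n_j-L})$ of $\pi\omega'$. We estimate in two ways the conditional
mutual information $\mathcal I_j=\mathcal I(Y_j;Z_j\mid P_j)$.

\smallskip\noindent{\it Upper bound.} Given $P_{j+1}$ and $Z_j$, write
$Z_{j+1}=Z_jz$. Then $z\in\Lambda(h')$ for a known number $h'\asymp2^{-L}$,
and $f_z(K)$ lies within $O(h')$ of a known point. By the multiplicity bound
there are $2^{o(L)}$ possibilities for $z$. Hence
$$
H(Z_{j+1}\mid P_{j+1})\le H(Z_j\mid P_j,Y_j)+o(L)
=H(Z_j\mid P_j)-\mathcal I_j+o(L).
$$
Since $Z_0$ is the empty word, summation gives
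\begin{equation}\label{upperI}
\frac1J\sum_{j<J}\mathcal I_j\le o(L).
\end{equation}

\noindent{\it Lower bound.} Below, averages are taken over $j<J$ and over the
atoms $A$ of $P_j$, weighted by $\PP(A)$. Under $\PP_0(\cdot\mid A)$ the next
marked block has its original law and is independent of $t$. The law
$\theta_A$ of $t$ is then the normalized restriction of $\theta$ to an
interval of $\D_{n_j}$. Put $e(A)=H(\theta_A,\D_{n_j+L})\le L$.

Let $v(A)$ be the total variation distance between the laws of $P_{j+1}$
under $\PP(\cdot\mid A)$ and $\PP_0(\cdot\mid A)$. By \eqref{density}, the
chain rule for relative entropy and Pinsker's inequality, the average of
$v(A)^2$ is $O(\gamma n/J)=O(L^{-2})$. So the average of $v(A)$ is $O(1/L)$.
We shall use the standard fact that two laws on $O(2^L)$ points, at total
variation distance $v$, have entropies differing by $O(Lv+1)$.

By \eqref{density}, the mutual information of $t$ and $\omega$ is at most
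$\gamma n$. Also, $P_J$ leaves at most $2^{n-JL+1}$ possible values of $t$.
Therefore
$$
(\delta-\gamma)n\le H(t\mid w_J)\le\sum_{j<J}H\big(\D_{n_j+L}(t)\mid P_j\big)+O(J).
$$
It follows that the average of $e(A)$ is at least $\delta L-O(1)$. Call $A$
{\it rich} if $e(A)\ge\delta L/2$ and $v(A)\le L^{-1/2}$. For large $L$, the
rich atoms have average probability at least $\delta/4$.

Let $A$ be rich, let $\tau$ be the mark of the next block, and put
$A^1=A\cap\{\tau=1\}$. Then $\PP(A^1\mid A)\ge\eps/2$. Let $\theta'$ be the
image of $\theta_A$ under division by $\sigma r_{w_j}$. It lives on an
interval of length at most $2$, and $H(\theta',\D_L)\ge\delta L/3$. Under
$\PP_0(\cdot\mid A^1)$ the entropy of $Y_j$ is
$H(\theta'*\bar\eta,\D_L)+O(1)$. The laws of $Y_j$ under
$\PP_0(\cdot\mid A^1)$ and $\PP(\cdot\mid A^1)$ are carried by $O(2^L)$
points and are at distance $O(L^{-1/2}/\eps)$. By \eqref{hochman}, applied
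with $\delta/3$,
$$
H(Y_j\mid A^1)\ge(s+\delta')L-o(L).
$$
On the other hand, $f_{Z_j}(K)$ is covered by $O(2^{sL})$ intervals of length
$2^{-n_j-L}$. Thus $H(Y_j\mid Z_j,A^1)\le sL+O(1)$, and so
$\mathcal I(Y_j;Z_j\mid A^1)\ge\delta'L/2$. Since
$\mathcal I_j\ge\mathcal I(Y_j;Z_j\mid P_j,\tau)-1$, we obtain
$$
\frac1J\sum_{j<J}\mathcal I_j\ge\frac{\delta\eps\delta'}{16}L-1.
$$
For large $L$ this contradicts \eqref{upperI}.\hfill$\Box$

\subsection{Proof of Proposition~\ref{few}(2)}
Now $L$ is fixed and constants may depend on it. The sequence $\omega$ begins
with a given word $w$ with probability at most $(1-c_0)^{|w|}$. Together with
the multiplicity bound, this gives $c>0$ such that $\nu(B(x,h))\le h^c$ for
all $x$ and all small $h$. Let $\beta_0=\min(\gamma,c\delta)/5$.

\smallskip\noindent{\bf Claim.} For small $h$, an $h$-separated set
$G_0\subset G(h,\beta_0)$ of diameter at most $2\sqrt h$ has at most
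$h^{-5\delta}$ elements.

\smallskip
Fix $g_*\in G_0$. Let $u$ be the shortest initial concatenation of blocks of
$\omega$ with $r_u\le\sqrt h$. Then $r_u\asymp\sqrt h$ and
$\nu=\EE\,\nu\circ f_u^{-1}$. Say that $u$ is {\it good} for $g$ if
$$
\nu\{x:\dist(gf_u(x),K)\le h\}\ge h^{\beta_0}/2.
$$
For each $g\in G_0$ this has probability at least $h^{\beta_0}/2$.

Fix $u$. The sets $gf_u(K)$, $g\in G_0$, lie in a common interval of length
$O(\sqrt h)$. Only $h^{-o(1)}$ words $z\in\Lambda(g_*'r_u)$ have $f_z(K)$
within distance $h$ of this interval. If $u$ is good for $g$, one of these
words satisfies
$$
\nu\{x:\dist(f_z^{-1}gf_u(x),K)\le C\sqrt h\}\ge h^{2\beta_0}.
$$
The slope of $f_z^{-1}g f_u$ differs by $O(\sqrt h)$ from
$\sigma_z=g_*'r_u/r_z\in[1,1/\rmin]$. As $2\beta_0<\gamma/2$, we get
$f_z^{-1}gf_u(0)\in X(\sigma_z,C'\sqrt h)$. By part (1), there is thus a set
$W_u$ with $N_h(W_u)\le h^{-\delta}$ which contains $g(f_u(0))$ for every
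$g\in G_0$ for which $u$ is good.

Let $\tilde u$ be an independent copy of $u$. The probability that
$|f_u(0)-f_{\tilde u}(0)|\le h^\delta$ is $O(h^{c\delta})$, hence at most
$h^{2\beta_0}/8$. By averaging, there are $u,\tilde u$ with
$|f_u(0)-f_{\tilde u}(0)|>h^\delta$ which are both good for at least
$h^{2\beta_0}\#G_0/8$ maps $g\in G_0$. Knowing $g$ at these two points up to
an error $h$ determines it up to $O(h^{1-\delta})$. This leaves
$O(h^{-2\delta})$ elements of $G_0$. Hence $\#G_0=O(h^{-4\delta-2\beta_0})$,
and the claim follows because $2\beta_0<\delta$.

We have $G(h,\beta)\subset G(\sqrt h,2\beta)$, and $G(h,\beta)$ increases
with $\beta$. So for $\beta\le\beta_0$ the claim gives
$$
N_h(G(h,\beta))\le h^{-5\delta}N_{\sqrt h}\big(G(\sqrt h,2\beta)\big).
$$
Take $k$ with $2^{1-k}<\delta$ and put $\beta=2^{-k}\beta_0$. Iterating $k$
times and using that $\G$ is a bounded planar set, we get
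$N_h(G(h,\beta))=O(h^{-10\delta-2^{1-k}})$. This is at most $h^{-11\delta}$
for small $h$.\hfill$\Box$

\subsection{Proof of Proposition~\ref{freq}}
We begin with a remark used in both cases. Let $g\in\G$, and let $u$ be a
concatenation of $j$ independent blocks, where $4\cdot2^{-jL}\le\rmin h$. If
$\Nb(gf_u)\neq\emptyset$, every point of $gf_u(K)$ lies within $4g'r_u\le h$
of $K$. Consequently, for any $\beta>0$,
\begin{equation}\label{survive}
g\notin G(h,\beta)\quad\Longrightarrow\quad
\PP(\Nb(gf_u)\neq\emptyset)\le h^\beta .
\end{equation}

\subsubsection{The case of {\rm(ES)} and {\rm(DR)}}
Take $L$ and $\beta$ from Proposition~\ref{few}, with $\delta=1/(44a)$. Let
$D$ be a large integer as in (DR). Put $h=D^{-a}$ and $G=G(h,\beta)$, so that
$N_h(G)\le D^{1/4}$. Let $j$ be the least integer with
$4\cdot2^{-jL}\le\rmin h$. Put $S=\lfloor\sqrt D\rfloor$ and $J=Sj$, and write
$u=u_1\cdots u_S$, where each $u_i$ consists of $j$ blocks.

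For $z\in\Nb(gf_u)$, let $\lambda(z)$ be the number of indices $0\le i<S$
such that the state $g_i$ in \eqref{states} lies outside $G$. By
\eqref{survive}, the expectation of $\#\Nb(\tilde gf_{u_i})$ is at most
$h^\beta M(2jL)$ if $\tilde g\in\G\setminus G$. It is at most $M(2jL)$ for
every $\tilde g\in\G$. Successive conditioning and \eqref{mult} give, as
$D\to\infty$,
$$
\EE\sum_{z\in\Nb(gf_u)}h^{-\beta\lambda(z)}\le M(2jL)^S=h^{-o(1)S}.
$$
Fix $\eps'>0$. By Markov's inequality, outside an event of probability
$h^{\beta\eps'S/2}\le2^{-cJ}$, every $z\in\Nb(gf_u)$ satisfies
$\lambda(z)\le\eps'S$. Here $c>0$ is independent of $D$ and $g$.

For such a word $z$, consider the lattice path
$$
k_i=\nn(u_1\cdots u_i)-\nn(z_1\cdots z_i)\qquad(0\le i\le S).
$$
Its steps have length at most $CjL=O(\log D)$, so its diameter is at most $D$.
We have
$$
\log g_i'=\log g'+\langle k_i,(\log r_1,\dots,\log r_m)\rangle.
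$$
By (DR), distinct values of $k_i$ give slopes that differ by at least $h/2$.
So the indices with $g_i\in G$ account for $O(D^{1/4})$ distinct values.
Altogether the path visits at most $\eps'S+O(D^{1/4})\le2\eps'S$ points.
Erasing its loops, we obtain
$$
|\nn(u)-\nn(z)|=|k_S|\le2C\eps'SjL .
$$
It suffices to take $\eps'=\eps/(2C)$.\hfill$\Box$

\subsubsection{The case of {\rm(DF)}}
Write $\Pi_w=F_w(e_1)$, so that $\langle\Pi_w,b\rangle=f_w(0)$. For a
prefix-free set of words $E$, let $\PP(E)$ be the probability that $\omega$
has a prefix in $E$. The following lemma concerns only the separated system
$(F_i)$. It is proved in Section~\ref{appendix}.

\begin{lem}\label{lift}
Let $m\ge3$. There are $C_0,c_1>0$, depending only on the ratios and on
$c_0$, such that the following holds for every finite prefix-free set $E$.
\begin{enumerate}
\item If all the sets $F_u(\Delta)$, $u\in E$, lie in the $\zeta$-neighborhood
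of one line, then $\PP(E)\le C_0\zeta^{c_1}$.
\item Let $\Gamma$ be a homothety of $\R^m$ with ratio in $[1,1/\rmin]$
(translations included). Suppose that to each $u\in E$ there corresponds a
word $z(u)$ with
$$
|\Pi_{z(u)}-\Gamma\Pi_u|\le r_u,\quad
\rmin\le\frac{r_{z(u)}}{r_u}\le\frac1{\rmin},\quad
|\nn(z(u))-\nn(u)|\ge R.
$$
Then $\PP(E)\le C_02^{-c_1R}$.
\end{enumerate}
\end{lem}

Suppose that $u$ consists of $j$ blocks, and put $k=jL$. Then $u$ and all
words in $\Nb(gf_u)$, $g\in\G$, have length at most $C_1k$, where $C_1$
depends only on the IFS. Given a large $n$ as in (DF), we take
$j=\lfloor n/(C_1L)\rfloor$. Thus $C_1k\le n\le2C_1k$.

\begin{lem}\label{exact}
There are $c_2>0$ and an integer $C_2$, both independent of $L$, with the
following property. For large $n$ as above, $h=2^{-C_2k}$, $g\in\G$ and
$t\in\R$, let $E$ be the set of concatenations $u$ of $j$ blocks for which
some $z\in\Nb(gf_u)$ satisfies
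$$
|\nn(z)-\nn(u)|\ge\eps k/2\quad\text{and}\quad|f_z(0)-g'f_u(0)-t|\le h.
$$
Then $\PP(E)\le2^{-c_2k}$.
\end{lem}

\begin{proof}
Take $c_2=c_1\eps/4$, and suppose that $\PP(E)>2^{-c_2k}$. For each $u\in E$
choose a word $z(u)$ as in the statement. By Lemma~\ref{lift}(1), the points
$\Pi_u$, $u\in E$, do not all lie within $2^{-k}$ of a line. Fix $u_0\in E$
and put
$$
A_u=\Pi_u-\Pi_{u_0},\qquad B_u=\Pi_{z(u)}-\Pi_{z(u_0)}.
$$
These vectors belong to $V_n$. There are $v,w\in E$ such that
$|A_v|\ge2^{-k}$ and $\dist(A_w,\R A_v)\ge2^{-k}$.

We identify vectors with linear forms. Recall that a product of two linear
forms satisfies $\|AB\|\ge|A||B|/2$. Call a quantity {\it negligible} if it is
$O(2^{Ck}h)$, with $C$ independent of $C_2$ and $L$.

Since $|\langle B_u,b\rangle-g'\langle A_u,b\rangle|\le2h$, the form
$A_vB_u-A_uB_v$ takes a value $O(h)$ at $b$. By (DF) its norm is negligible,
for every $u\in E$. Take $u=w$ and restrict the form to $A_v^\perp$. The
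restriction of $A_w$ has norm at least $2^{-k}$, so the restriction of $B_v$
is negligible. Thus $B_v-\sigma A_v$ is negligible for some $\sigma\in\R$.
Evaluating at $b$ and using \eqref{linear}, we see that $\sigma-g'$ is
negligible. Hence so is $B_v-g'A_v$.

For any $u\in E$ it follows that $A_v(B_u-g'A_u)$ is negligible, and therefore
$B_u-g'A_u$ is negligible. If $C_2$ is large enough, this gives
$|B_u-g'A_u|\le2^{-2k}\le r_u$. So Lemma~\ref{lift}(2) applies with
$\Gamma(y)=g'(y-\Pi_{u_0})+\Pi_{z(u_0)}$. It gives
$\PP(E)\le C_02^{-c_1\eps k/2}$, a contradiction for large $k$.
\end{proof}

We now choose $L$ by Proposition~\ref{few}, with $\delta<c_2/(3C_2)$. Let
$g\in\G$, $z\in\Nb(gf_u)$ and $g_1=f_z^{-1}gf_u$. Then
$$
f_z(0)-g'f_u(0)=g(0)-r_zg_1(0).
$$
If $g_1\in G(h,\gamma)$, then $g_1(0)\in X(g'r_u/r_z,h)$. The pair
$(r_u,r_z)$ takes $k^{O(1)}$ values. So the right-hand side lies in a union
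of $k^{O(1)}h^{-\delta}$ intervals of radius $h$, which do not depend on $u$
or $z$. Applying Lemma~\ref{exact} to each of them, we get
\begin{equation}\label{onestep}
\PP\Big(\exists\,z\in\Nb(gf_u):\ |\nn(z)-\nn(u)|\ge\frac{\eps k}2,\
f_z^{-1}gf_u\in G(h,\gamma)\Big)\le2^{-c_2k/2}.
\end{equation}

Fix a large integer $S$, independent of $n$, and put $J=Sj$. Write
$u=u_1\cdots u_S$, where each $u_i$ consists of $j$ blocks. Suppose that
$z\in\Nb(gf_u)$ satisfies $|\nn(z_i)-\nn(u_i)|\ge\eps k/2$ for some
$i\le S-C_2-1$. There are two possibilities.
\begin{itemize}
\item We have $g_i\in G(h,\gamma)$. Then the event in \eqref{onestep} occurs
for $g_{i-1}$ and $u_i$.
\item We have $g_i\notin G(h,\gamma)$, although
$\Nb(g_if_{u_{i+1}\cdots u_S})\ne\emptyset$. For a given $g_i$ this has
probability at most $h^\gamma$, by \eqref{survive}.
\end{itemize}
Given $u_1,\dots,u_i$, there are at most $M(2Sk)=2^{o(k)}$ possible states
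$g_i$. So the probability that such a word $z$ exists is at most
$$
S\,2^{o(k)}\big(2^{-c_2k/2}+h^\gamma\big)\le2^{-cJ},
$$
with $c>0$ independent of $n$ and $g$. Outside this event, every
$z\in\Nb(gf_u)$ satisfies
$$
|\nn(z)-\nn(u)|\le\eps Sk/2+2C_1(C_2+1)k.
$$
This is at most $\eps Sk=\eps JL$ when $S$ is large enough.\hfill$\Box$

\subsection{Proof of Proposition~\ref{good}}
By \eqref{var} and continuity, there is a positive vector $\rho$ with
$|\alpha(\rho)-\alpha|<\eps/3$ and $d(\rho)>T^*(\alpha)-\eps/3$. Apply
Proposition~\ref{freq} to $\rho$, with a number $\eps_1$ much smaller than
$\eps$ in place of $\eps$.

On $\Lambda(2^{-L})$ we have $L\le\log(1/r_u)\le2L$ and $\log(1/p_u)=O(L)$.
Wald's identity for the law $(\rho_u)$ and the concavity of entropy give,
uniformly in $L$,
$$
\frac{\EE_{\mathbf P}\log p_u}{\EE_{\mathbf P}\log r_u}=\alpha(\rho)+O(\eps_1),
\qquad
\frac{\EE_{\mathbf P}\log\mathbf P(u)}{\EE_{\mathbf P}\log r_u}\ge d(\rho)-O(\eps_1).
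$$
Let $\mathbf P^J$ be the law of a concatenation $u$ of $J$ blocks. By the law
of large numbers, for large $J$ the inequalities
$$
r_u^{\alpha+\eps}\le p_u\le r_u^{\alpha-\eps},\qquad
2\mathbf P^J(u)\le r_u^{T^*(\alpha)-\eps}
$$
hold with probability at least $1/2$. Let $\mathbf Q$ be $\mathbf P^J$
conditioned on this event. Then (1) holds.

If $|\nn(z)-\nn(u)|\le\eps_1JL$, then
$r_u^\eps p_z/p_u\le2^{(C\eps_1-\eps)JL}\le2^{-\eps JL/2}$. In all cases
$r_u^\eps p_z/p_u\le1/p_u\le2^{CJL}$. So the sum in (2) is at most
$$
2M(2JL)\big(2^{-\kappa\eps JL/2}+2^{-cJ+C\kappa JL}\big).
$$
Take $\kappa=c/(2CL)$. By \eqref{mult}, this bound tends to $0$ along the
integers $J$ of Proposition~\ref{freq}.\hfill$\Box$

\section{Proofs of Theorems~\ref{main} and~\ref{local}}\label{proofthm}

\subsection{Upper bounds}
For $x\in K$, let $z(x,h)$ be a word of largest weight $p_z$ among those
$z\in\Lambda(h)$ for which $f_z(K)$ meets $B(x,h)$. By the multiplicity bound,
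\begin{equation}\label{heaviest}
h^{o(1)}\mu(B(x,h))\le p_{z(x,h)}\le\mu(B(x,2h)).
\end{equation}
So if $x\in E_\mu(\alpha)$, then $\log p_{z(x,h)}/\log r_{z(x,h)}\to\alpha$.
In particular $\alpha\in I$.

Let $d_\xi$ be the maximum of $T^*$ on $\xi(K)$, and let $\eps>0$. By
compactness there are $q_1,\dots,q_l\in\R$ such that the open sets
$O_i=\{\alpha:q_i\alpha-T(q_i)<d_\xi+\eps\}$ cover $\xi(K)$. If
$\log p_z/\log r_z\in O_i$, then
$p_z^{q_i}r_z^{-T(q_i)}\ge r_z^{d_\xi+\eps}$. For every real $q$,
\begin{equation}\label{cutset}
\sum_{z\in\Lambda(h)}p_z^qr_z^{-T(q)}=1.
\end{equation}
Hence $\Lambda(h)$ contains at most $l(\rmin h)^{-d_\xi-\eps}$ words with
$\log p_z/\log r_z\in\bigcup_iO_i$. For each $x\in E_\mu(\xi)$, the word
$z(x,h)$ is one of them for all small $h$. Thus $E_\mu(\xi)$ is a countable
union of sets of upper box dimension at most $d_\xi+\eps$. This proves
$\dim_PE_\mu(\xi)\le d_\xi$.

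\subsection{Construction of a random point}
For $j\ge1$ let $\eps_j=1/j$, and let $I_j$ be a finite $\eps_j$-dense subset
of $I$. For $\alpha\in I_j$, Proposition~\ref{good} applied with $\eps_j$
gives $\mathbf Q_{j,\alpha}$ and $\kappa_{j,\alpha}$. Let $\kappa_j$ be the
least of the numbers $\kappa_{j,\alpha}$. Let $R_j$ be the largest value of
$\log(1/r_u)$ on the supports of the $\mathbf Q_{j,\alpha}$.

Fix any word $w_0$ and put $n_0=\log(1/r_{w_0})$. By \eqref{mult}, we can
choose $n_1,n_2,\dots$ successively so that
\begin{equation}\label{nj}
n_j\ge2j(n_{j-1}+R_j+R_{j+1}),\qquad
\kappa_{j+1}\eps_jn_j\ge j+\log M(2n_j).
\end{equation}
Given $w_{j-1}$, let $\alpha_j$ be the smallest among the points of $I_j$
closest to $\xi(f_{w_{j-1}}(0))$. Append to $w_{j-1}$ independent words of law
$\mathbf Q_{j,\alpha_j}$, until the contraction ratio is at most $2^{-n_j}$.
The result is $w_j$, and $n_j\le\log(1/r_{w_j})\le2n_j$.

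Let $x$ be the random point in $\bigcap_jf_{w_j}(K)$. The word obtained after
each single appending will be called a {\it stage}. For a stage $w$ put
$\ell(w)=\log(1/r_w)$. By \eqref{nj}, the ratio of the values of $\ell$ at
consecutive stages tends to $1$, uniformly. By continuity of $\xi$, we have
$\alpha_j\to\xi(x)$. So Proposition~\ref{good}(1) gives, along the stages,
\begin{equation}\label{symbolic}
\log p_w/\log r_w\longrightarrow\xi(x).
\end{equation}

\subsection{Almost surely $x\in E_\mu(\xi)$}
Put $\Omega(w)=\max\{\log(p_z/p_w):z\in\Nb(f_w)\}$. This is nonnegative,
since $w\in\Nb(f_w)$. We show that almost surely $\Omega(w)=o(\ell(w))$ along
the stages.

Let $j\ge1$ and condition on $w_j$. Put $\kappa=\kappa_{j+1,\alpha_{j+1}}$.
Let $v_k$ be the concatenation of the first $k$ terms of an independent
sequence of words of law $\mathbf Q_{j+1,\alpha_{j+1}}$. Define
$$
W_k=\sum_{z\in\Nb(f_{w_j})}\ \sum_{z'\in\Nb(f_z^{-1}f_{w_j}f_{v_k})}
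\big(r_{v_k}^{\eps_{j+1}}p_{z'}/p_{v_k}\big)^\kappa .
$$
By \eqref{chain} and Proposition~\ref{good}(2), $(W_k)$ is a nonnegative
supermartingale, and $W_0\le M(2n_j)$. The maximal inequality and \eqref{nj}
give
$$
\PP\big(\sup_kW_k\ge2^{\kappa\eps_jn_j}\big)\le2^{-j}.
$$
Apply the Borel--Cantelli lemma and \eqref{chain}. Almost surely, for all
large $j$ and all stages $w_jv$ between $w_j$ and $w_{j+1}$,
$$
\Omega(w_jv)\le\Omega(w_j)+\eps_{j+1}\log(1/r_v)+\eps_jn_j .
$$
Since $\eps_j\to0$ and $n_j\ge2n_{j-1}$, it follows that
$\Omega(w)=o(\ell(w))$.

For each stage $w$ we have $f_w(K)\subset B(x,r_w)\subset f_w(U)$. Hence
$$
p_w\le\mu(B(x,r_w))\le\sum_{z\in\Nb(f_w)}p_z\le M(\ell(w))\,2^{\Omega(w)}p_w .
$$
With \eqref{mult} and \eqref{symbolic}, this gives the limit $\xi(x)$ along
the radii $r_w$. Consecutive values of $\ell$ have ratio tending to $1$, so
the limit holds along all radii. Thus $x\in E_\mu(\xi)$ almost surely. As
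$w_0$ is arbitrary, $E_\mu(\xi)$ is dense in $K$.

\subsection{The lower bound}
Let $0<t<d_\xi$. Since $T^*\circ\xi$ is continuous, we can choose $w_0$ so
that $T^*\circ\xi>t$ on $f_{w_0}(K)$. Then $T^*(\alpha_j)-\eps_j\ge t$ for all
$j$ beyond a deterministic index.

The supports of the $\mathbf Q_{j,\alpha}$ are prefix-free, so a word can
arise as a stage in only one way. By Proposition~\ref{good}(1), a given word
$w$ is a stage with probability at most $C'r_w^t$, for some constant $C'$. If
the infinite word we construct begins with $z\in\Lambda(h)$, then the last
stage which is a prefix of $z$ is determined by $z$, and has ratio at most
$h^{1-o(1)}$. So this event has probability at most $h^{t-o(1)}$.

By the multiplicity bound, $\PP(x\in B)\le h^{t-o(1)}$ uniformly over all
balls $B$ of radius $h$. The mass distribution principle gives
$\dim_HE_\mu(\xi)\ge t$. This completes the proof of Theorem~\ref{local}.
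Taking $\xi$ constant gives Theorem~\ref{main}(1).

\subsection{Proof of Theorem~\ref{main}(2)}
We first check that $\Theta(q,h)\le h^{T(q)-o(1)}$. For $q\ge0$ this follows
from \eqref{heaviest} and \eqref{cutset}, since a cylinder of $\Lambda(h)$
meets a bounded number of disjoint balls of radius $h$. For $q<0$, each ball
of the family contains a set $f_z(K)$ with $z\in\Lambda(h)$, and then
$\mu(B_i)^q\le p_z^q$. These words are distinct, so \eqref{cutset} applies
again.

Conversely, let $\alpha=T'(q)$ and $\eps>0$. By part (1), there are $h_0>0$
and a nonempty set of Hausdorff dimension at least $T^*(\alpha)-\eps$ on which
$h^{\alpha+\eps}\le\mu(B(x,h))\le h^{\alpha-\eps}$ for all $h<h_0$. For every
small $h$, this set contains the centers of at least $h^{-T^*(\alpha)+2\eps}$
disjoint balls of radius $h$. Since $q\alpha-T^*(\alpha)=T(q)$, we get
$\Theta(q,h)\ge h^{T(q)+(2+|q|)\eps}$.\hfill$\Box$

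\section{Proofs of the results in Section~\ref{appli}}\label{proofappli}

Suppose that two distinct words $u,v$ define the same map. Then $uv$ and $vu$
are distinct words of equal length defining the same map. Removing one of
them from the corresponding iterate of the IFS does not change $K$. Therefore
\begin{equation}\label{drop}
\dim_HK<s=\max T^*,
\end{equation}
and \eqref{formalism} fails.

\smallskip\noindent{\bf Proof of Theorem~\ref{exceptional}.}
If $b_1=b_2$, then $f_1f_2=f_2f_1$ and \eqref{drop} holds. So the exceptional
set has Hausdorff dimension at least $m-1$.

For the upper bound it suffices to consider the points $b$ of a fixed cube
where (DF) fails. Let $\|\Phi\|=1$. The set $\{|\Phi|<\zeta^2\}$ meets each
line parallel to a principal eigenvector of $\Phi$ in a set of length
$O(\zeta)$. So it has volume $O(\zeta)$ in any fixed bounded region. Its
boundary lies in two quadrics, which meet $O(\zeta^{1-m})$ cubes of a grid of
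side $\zeta$ in this region. Hence the set itself meets $O(\zeta^{1-m})$ such
cubes.

For each $n$ there are at most $C^n$ forms in (DF). Fix $c\in(0,1)$. The set
of $b$ for which one of these forms satisfies $|\Phi(b)|<c^n\|\Phi\|$ is then
covered by $O(C^n\zeta^{1-m})$ cubes of side $\zeta=c^{n/2}$. A point where
(DF) fails belongs to this set for all large $n$. So these points form a set
of packing dimension at most $m-1+2\log C/\log(1/c)$. Now let
$c\to0$.\hfill$\Box$

\smallskip\noindent{\bf Proof of Theorem~\ref{algebraic}.}
An algebraic IFS without exact overlaps satisfies (ES), see
\cite[Theorem 1.5 and its proof]{Ho}. Baker's theorem gives (DR). The
converse is \eqref{drop}.\hfill$\Box$

\smallskip\noindent{\bf Proof of Corollary~\ref{three}.}
(1) Condition (DR) holds, so we check (ES). Let $N$ be a common denominator
of the $r_i$. For distinct words $u,v$ of length $n$ we have
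$F_u(e_1)-F_v(e_1)=N^{-n}(k_1,k_2,k_3)$, where the integers $k_i$ are not all
zero, have sum zero, and satisfy $|k_i|\le N^n$. Thus
$f_u(0)-f_v(0)=N^{-n}(k_2\theta+k_3)$ with $(k_2,k_3)\ne0$. For infinitely
many $n$, some convergent of $\theta$ has its denominator in
$(N^n,N^{n+1}]$. For these $n$ we have $|k_2\theta+k_3|\ge N^{-n-1}/2$.

(2) The forms in (DF) are invariant under translation by $(1,1,1)$. So if
$\Phi\neq0$, then $\Phi(b)$ is the value at $\theta$ of a nonzero polynomial of
degree at most $2$ over $\Q(r_1,r_2,r_3)$. Hence $\Phi(b)\ne0$. This number
lies in a fixed number field and has logarithmic height $O(n)$. Liouville's
inequality gives $|\Phi(b)|\ge2^{-O(n)}$. Since $\|\Phi\|=O(1)$, (DF)
holds.\hfill$\Box$

\section{Appendix}\label{appendix}

Let $\widetilde K\subset\Delta$ be the attractor of $(F_i)$. By a homothety
we mean a map $y\mapsto\sigma y+t$ with $\sigma>0$.

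\begin{lem}\label{rigid}
Let $\Psi$ be a homothety such that $\Psi(\widetilde K)\subset\widetilde K$.
If $\Psi(\widetilde K)$ meets two of the sets $F_i(\Delta)$, then $\Psi$ is
the identity.
\end{lem}

\begin{proof}
Let $\sigma$ be the ratio of $\Psi$. By convexity, there are $j,k$ such that
$\Psi e_j$ and $\Psi e_k$ lie in different sets $F_i(\Delta)$. Along the
segment joining these points, the coordinate $y_l$ is constant for
$l\notin\{j,k\}$. So the segment cannot meet $F_l(\Delta)$, since it would
then be contained in it. Hence it meets both $F_j(\Delta)$ and $F_k(\Delta)$.

Let $K_{jk}\subset[e_j,e_k]$ be the attractor of $\{F_j,F_k\}$. The values of
$y_j$ on $K_{jk}$ form a Cantor set whose largest gap has length
$1-r_j-r_k$. On $\Psi(K_{jk})$, the coordinate $y_j$ takes values at most
$r_k$ and values at least $1-r_j$, but none in between. Thus $\sigma\ge1$.
Since $\Psi(\Delta)\subset\Delta$, the map $\Psi$ is the identity.
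\end{proof}

\noindent{\bf Proof of Lemma~\ref{lift}.}
(1) The set $\widetilde K$ is not contained in a line. By compactness there
are $l_0$ and $\zeta_0>0$ such that every line is at distance at least
$\zeta_0$ from some $F_v(\Delta)$ with $|v|=l_0$. Let $w$ be a prefix of
$\omega$ with $r_w\zeta_0>\zeta$, and apply this to the image of the given
line under $F_w^{-1}$. By \eqref{c0}, with conditional probability at least
$c_0^{l_0}$, the next $l_0$ letters lead to a cylinder disjoint from the
$\zeta$-neighborhood of the line. This can be repeated at least
$\log(\zeta_0/\zeta)/(l_0\log(1/\rmin))-1$ times, which gives the estimate.

\smallskip
(2) Fix a large integer $l$ and put $\zeta=(\max_ir_i)^l$. For a word $w$ let
$E_w$ be the set of elements of $E$ beginning with $w$. Call $w$ {\it full} if
$E_{wv}\neq\emptyset$ for every word $v$ of length $l$. For full $w$, let
$\hat w$ be the longest common prefix of the words $z(u)$, $u\in E_w$. Put
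$$
\Psi_w=F_{\hat w}^{-1}\,\Gamma F_w .
$$

We claim that $\Psi_w$ tends to the identity as $l\to\infty$, uniformly in all
the data. Let $\sigma$ be its ratio. Each $u\in E_w$ can be written $wu'$ with
$|u'|\ge l$, because $E$ is prefix-free. Writing $z(u)=\hat wz'$, we have
$$
|\Pi_{z'}-\Psi_w\Pi_{u'}|\le\sigma\zeta,\qquad r_{z'}\le\sigma\zeta/\rmin .
$$
The points $\Pi_{u'}$ are $2\zeta$-dense in $\widetilde K$. So
$\Psi_w(\widetilde K)$ lies within $3\sigma\zeta$ of $\widetilde K$, and
comparing diameters gives $\sigma\le2$. In particular the words $z'$ are
nonempty. By the maximality of $\hat w$, two of them begin with different
letters. Thus $\Psi_w(\widetilde K)$ comes within $2\zeta$ of two of the sets
$F_i(\Delta)$, which also bounds $\sigma$ from below. The claim follows from
compactness and Lemma~\ref{rigid}.

If $w$ and $wi$ are both full, with $i$ a letter, then $\widehat{wi}=\hat wv$
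for a word $v$ satisfying $F_v=\Psi_wF_i\Psi_{wi}^{-1}$. The maps $F_v$ are
distinct, and only finitely many have ratio above a given positive number. So
we can fix $l$, depending only on the ratios, such that this forces $v=i$, and
such that $r_{\hat w}\asymp r_w$ for all full $w$.

Let $u\in E$ have $N$ prefixes that are not full. We have $N\ge1$, since $u$
itself is not full. Follow the vector $\nn(\hat w)-\nn(w)$ along the full
prefixes $w$ of $u$. It does not change between two full prefixes of
consecutive lengths. Across a maximal run of $N'$ non-full prefixes, the
corresponding pieces of $u$ and $z(u)$ have comparable ratios, so both have
length $O(N')$. The same holds for the initial and final pieces, up to an
additive constant. Hence $R\le|\nn(z(u))-\nn(u)|\le CN$.

Finally, for each non-full word $w$ choose $v(w)$ of length $l$ with
$E_{wv(w)}=\emptyset$. Read $\omega$ from the left. On reaching a non-full
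prefix $w$, test whether the next $l$ letters form $v(w)$, and resume after
these letters. Each test succeeds with conditional probability at least
$c_0^l$. If $\omega$ begins with $u\in E$, then at least $N/l-1$ tests are
completed within $u$, and all of them fail. Therefore
$\PP(E)\le(1-c_0^l)^{R/(Cl)-1}$.\hfill$\Box$

\end{document}
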